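\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\begin{document}

\title[Gibbs measures on non-conformal carpets]{Multifractal analysis of Gibbs measures on non-conformal carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Hausdorff dimension of the level sets of the local dimension for every Gibbs measure on a Lalley--Gatzouras carpet, affine or not. The pieces of the carpet are allowed to touch. The spectrum is given by a conditional variational principle. It is not a Legendre transform in general, and it can jump in the interior of its domain. When the pieces are separated, we also determine the packing spectrum, for which no general formula was known even for Bernoulli measures on Bedford--McMullen carpets. The main tool is the thermodynamical formalism of weighted ergodic averages, the weights being the horizontal digits of the point.
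\end{abstract}

\maketitle

\section{Introduction}

For a Borel probability measure $\mu$ on the plane and a real number $\alpha$, consider the level set
$$
E(\alpha)=\Big\{z\in \operatorname{supp}\mu:\ \lim_{r\to0}\frac{\log\mu(B(z,r))}{\log r}=\alpha\Big\}.
$$
The multifractal analysis of $\mu$ asks for the Hausdorff dimension $\dim E(\alpha)$ and the packing dimension $\Dim E(\alpha)$. For Gibbs measures on conformal repellers, the spectrum is a Legendre transform \cite{PW}. The basic non-conformal models are the carpets of Bedford and McMullen (\cite{Bedford}, \cite{McMullen}), whose contraction rates are constant, and the carpets of Lalley and Gatzouras \cite{LG}, whose rates vary. Two problems about them have remained open.

\medskip

The first one is {\em the Hausdorff spectrum when the rates vary}. On Bedford--McMullen carpets, King \cite{King} computed $\dim E(\alpha)$ for Bernoulli measures under a separation condition. His result was extended to sponges by Olsen \cite{Olsen} and to Gibbs measures by Barral and Mensi \cite{BM} (see also \cite{BF}). Jordan and Rams \cite{JR1} removed the separation condition for Bernoulli measures in the plane. All these works use the fact that the ratio of the Lyapunov exponents is the same at every point. On affine Lalley--Gatzouras carpets, one knows the spectrum of Birkhoff averages \cite{Reeve1} and the $L^q$-spectrum of Bernoulli measures (\cite{FW}, \cite{Kolossvary}). As far as we know, $\dim E(\alpha)$ has not been determined there.

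The second one is {\em the packing spectrum}, which is open already for Bernoulli measures on separated Bedford--McMullen carpets. Olsen \cite{Olsen} conjectured a formula, and Reeve \cite{Reeve2} disproved it in a case where the local dimension is a Birkhoff average. Jordan and Rams \cite{JR2} computed the spectrum for a special family with two columns, and found that it depends discontinuously on the measure.

In this paper we solve both problems, the second one for separated carpets. We also allow non-linear maps, in the spirit of \cite{GP} and \cite{Luzia}, where the dimension of the carpet itself is studied.

\medskip

Let $\pi:S\to\bar S$ be a surjection between finite sets with $2\le\#\bar S<\#S$. (In the excluded cases the problem is one-dimensional.) The elements of $\bar S$ are called columns. For $i\in S$, let
$$
F_i(x,y)=\big(g_{\pi(i)}(x),\,G_i(x,y)\big)
$$
be a map of $R=[0,1]^2$ into itself with H\"older continuous derivatives. We always assume the following.

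\smallskip
\indent (H1) $0<|\partial_yG_i(x,y)|<g_{\pi(i)}'(x)<1$ on $R$.\\
\indent (H2) The intervals $g_c([0,1])$, $c\in\bar S$, have disjoint interiors, and so have the sets $F_i(R)$, $i\in S$.
\smallskip

\noindent The next assumption will be made only for the packing spectrum.

\smallskip
\indent (H3) The intervals $g_c([0,1])$ are disjoint, and so are the sets $F_i(R)$.
\smallskip

Let $X=S^{\mathbb N}$, let $T$ be the shift, and write $\omega|n=\omega_1\cdots\omega_n$. The map $\pi$ acts on words and sequences letter by letter. For a word $w$ of length $|w|=n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}=(g_{\pi w},G_w)$. The coding map $\Pi$ is defined by $\{\Pi\omega\}=\bigcap_nF_{\omega|n}(R)$, and $K=\Pi(X)$ is the {\bf carpet}.

Let $m$ be a probability measure on $X$ which is {\bf quasi-Bernoulli}: all cylinders have positive measure, and $m([uv])/(m([u])m([v]))$ stays between two positive constants. This includes the Bernoulli measures of full support and the Gibbs measures of H\"older potentials. The measure that we analyze is $\mu=\Pi_*m$.

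For words $\xi$ on $\bar S$ and $w$ on $S$, define
\begin{align*}
\chi_1(\xi)&=-\log\max g_\xi', & \varphi_1(\xi)&=-\log m(\pi^{-1}[\xi]),\\
\chi_2(w)&=-\log\max|\partial_yG_w|, & \varphi_2(w)&=-\log m([w])-\varphi_1(\pi w).
\end{align*}
A function of $\xi$ is also regarded as a function of $w$, through $\xi=\pi w$. Let $\M$ be the set of $T$-invariant probability measures. If $f$ is one of these four functions and $\nu\in\M$, put
\begin{equation}\label{eq:mean}
f(\nu)=\lim_{n\to\infty}\frac1n\int f(\omega|n)\,d\nu(\omega).
\end{equation}
We split the entropy $h(\nu)$ into $h_1(\nu)=h(\pi_*\nu)$ and $h_2(\nu)=h(\nu)-h_1(\nu)$, and we set
$$
A_i(\nu)=\frac{\varphi_i(\nu)}{\chi_i(\nu)},\qquad D_i(\nu)=\frac{h_i(\nu)}{\chi_i(\nu)},\qquad A=A_1+A_2,\qquad D=D_1+D_2.
$$
The quantity $D(\nu)$ is the usual Ledrappier--Young expression for the dimension. Our first result is the following.

\begin{theorem}\label{thm:H}
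Suppose that (H1) and (H2) hold. Then $E(\alpha)$ is non-empty if and only if $\alpha$ belongs to the compact interval $A(\M)$. In this case
$$
\dim E(\alpha)=\max\{D(\nu):\ \nu\in\M,\ A(\nu)=\alpha\}.
$$
\end{theorem}

Suppose that $F_i$ is affine with linear part ${\rm diag}(a_{\pi(i)},b_i)$, $b_i>0$, and that $m$ is the Bernoulli measure of a vector $(p_i)$. Since
\begin{equation}\label{eq:D}
D=\frac{h}{\chi_2}+\Big(\frac1{\chi_1}-\frac1{\chi_2}\Big)h_1
\end{equation}
and $\chi_1<\chi_2$, the maximum is then attained at a Bernoulli measure. So it is a maximum over probability vectors $r=(r_i)$. Writing $\bar r=\pi_*r$ and $\bar p=\pi_*p$, we have
$$
A(r)=\frac{\sum_c\bar r_c\log\bar p_c}{\sum_c\bar r_c\log a_c}+\frac{\sum_ir_i\log(p_i/\bar p_{\pi(i)})}{\sum_ir_i\log b_i},
$$
and $D(r)$ is the same expression with $r$ in place of $p$.

On a Bedford--McMullen carpet, $A$ and $D$ are affine and the spectrum is concave. There Theorem \ref{thm:H} extends \cite{JR1} to Gibbs measures. When the rates vary, even the measure of maximal entropy behaves differently.

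\begin{theorem}\label{thm:ex}
Consider an affine carpet with two columns of width $1/4$. The first column contains one rectangle of height $1/512$, and the second one contains eight rectangles of height $1/8$. Let $m$ be the uniform Bernoulli measure. Then $\alpha_0=\log_23-\frac12$ is interior to $A(\M)$, and
$$
\dim E(\alpha_0)=1,\qquad\lim_{\alpha\downarrow\alpha_0}\dim E(\alpha)=\frac34.
$$
\end{theorem}

\medskip

The packing spectrum is described by sequences of invariant measures. A sequence $\bnu=(\nu_k)_{k\ge0}$ in $\M$ is called an {\bf $\epsilon$-chain} (at the level $\alpha$) if
$$
|A_1(\nu_k)+A_2(\nu_{k+1})-\alpha|\le\epsilon\qquad\text{for all }k.
$$
Put $\sigma(\nu)=\chi_1(\nu)/\chi_2(\nu)$, $\Delta_0=1$ and $\Delta_k=\sigma(\nu_1)\cdots\sigma(\nu_k)$. The {\bf value} of the sequence is
$$
\mathcal P(\bnu)=\frac{\sum_{k\ge0}\Delta_k\big(D_1(\nu_k)+D_2(\nu_{k+1})\big)}{\sum_{k\ge0}\Delta_k}.
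$$
Theorem \ref{thm:H} says that $\dim E(\alpha)$ is the largest value of a constant $0$-chain.

\begin{theorem}\label{thm:P}
Suppose that (H1) and (H3) hold. For every $\alpha\in A(\M)$,
$$
\Dim E(\alpha)=\lim_{\epsilon\to0}\ \sup\{\mathcal P(\bnu):\ \bnu\text{ is a periodic $\epsilon$-chain}\}.
$$
The inequality $\ge$ holds under (H1) and (H2) alone.
\end{theorem}

In the setting of Olsen's conjecture, this reduces to a fixed point equation for a function of one real variable. Suppose that all $F_i$ have the same linear part ${\rm diag}(1/a,1/b)$ with $1<a<b$, so that $\sigma=\log a/\log b$ is constant. Write $J(\nu)=(\alpha-A_2(\nu),A_1(\nu))$. The set $J(\M)\subset\mathbb R^2$ is compact and convex, and it is a polygon when $m$ is Bernoulli.

\begin{theorem}\label{thm:BM}
In this situation, suppose that (H3) holds and that $\alpha\in A(\M)$. There is a largest set $\Lambda\subset\mathbb R$ such that both projections of $J(\M)\cap\Lambda^2$ are equal to $\Lambda$, and it is a compact interval. The equation
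\begin{equation}\label{eq:Bellman}
\Phi(u)=\sup\big\{h(\nu)+\sigma\Phi(A_1(\nu)):\ J(\nu)\in\{u\}\times\Lambda\big\}\qquad(u\in\Lambda)
\end{equation}
has a unique bounded solution, and
$$
\Dim E(\alpha)=\frac{1-\sigma}{\log a}\,\max\big\{h_1(\nu)+\sigma\Phi(A_1(\nu)):\ J(\nu)\in\Lambda^2\big\}.
$$
If $m$ is Bernoulli, then $\nu$ can be restricted to Bernoulli measures in both formulas.
\end{theorem}

\medskip

Our starting point is Fan's formalism for weighted ergodic averages \cite{Fan}. For a non-stationary sequence of potentials, the partition functions are still multiplicative up to a constant, and this is enough to produce Gibbs measures. We apply it on each vertical fibre of the carpet, the sequence of columns playing the role of the weights. In \cite{Fan} the pressure is assumed to exist. Here all sequences of columns occur, so the normalized logarithm of the partition function oscillates. We cover a point at scales where this quantity approaches its upper limit, and a connectedness argument matches these scales with the ratio of the Lyapunov exponents (Lemma \ref{lem:choice}).

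Several other ideas are borrowed. Fractional powers of fibre partition functions go back to McMullen \cite{McMullen} and were developed in \cite{BM}, \cite{BF}. The use of a family of test measures indexed by the ratio of the exponents is due to Lalley and Gatzouras \cite{LG}. Lemma \ref{lem:prefix} is inspired by the treatment of runs of boundary digits in \cite{JR1}. The lower bounds use the familiar concatenation of blocks (\cite{FFW}, \cite{Reeve2}), with statistics depending on the scale as in \cite{JR2} and \cite{DS}.

\section{Partition functions and approximate squares}

The letter $C$ denotes positive constants which do not depend on words or scales. The symbols $O(1)$ and $\approx$ are used in the same sense.

\subsection{Fundamental inequalities}

A real function $f$ on words is {\bf almost additive} if $|f(uv)-f(u)-f(v)|\le C_f$ for all $u,v$. For a probability vector $P$ on $S^n$, let $H(P)$ be its entropy and let
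$$
\nu_P=\frac1n\sum_{j=0}^{n-1}T^j_*(P^{\mathbb N})\in\M.
$$
When $P$ is the Dirac mass at a word $u$, we write $\nu_u$.

\begin{lemma}[Mean values]\label{lem:mean}
Let $f$ be almost additive.\\
\indent{\rm (a)} For $\nu\in\M$, the limit (\ref{eq:mean}) exists and $|\int f(\omega|n)\,d\nu-nf(\nu)|\le C_f$. In particular, $\nu\mapsto f(\nu)$ is affine and continuous.\\
\indent{\rm (b)} We have $|\sum_wP(w)f(w)-nf(\nu_P)|\le C_f$. Moreover, $nh(\nu_P)=H(P)$ and $nh_1(\nu_P)=H(\pi_*P)$.
\end{lemma}

\begin{proof}
Let $a_n$ be the integral in (a). Then $a_n+C_f$ is subadditive and $a_n-C_f$ is superadditive, which gives (a). For the inequality in (b), cut $\omega|kn$ into $k$ blocks of length $n$, integrate against $P^{\mathbb N}$ and let $k\to\infty$. A shift by $j<n$ changes $f(\omega|kn)$ by an amount bounded independently of $k$. The entropy formulas are standard.
\end{proof}

Recall also that $h$ and $h_1$ are bounded, affine and upper semicontinuous on $\M$. By (\ref{eq:D}), $D$ is upper semicontinuous.

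The {\bf partition function} of $f$ over a word $\xi$ on $\bar S$ is
$$
Z_f(\xi)=\sum_{\pi w=\xi}e^{f(w)}.
$$
The following lemma is the form taken here by Lemmas 2.1 and 2.2 of \cite{Fan}. Two words are called incomparable if neither is a prefix of the other.

\begin{lemma}[Fundamental inequalities and Gibbs property]\label{lem:Z}
Let $f$ be almost additive. Then $\log Z_f$ is almost additive. If $\mathcal W$ is a family of pairwise incomparable words whose projections are prefixes of a word $\xi$, then
$$
\sum_{w\in\mathcal W}\frac{e^{f(w)}}{Z_f(\pi w)}\le e^{2C_f}.
$$
\end{lemma}

\begin{proof}
The first assertion follows by summing the inequalities $e^{-C_f}e^{f(u)}e^{f(v)}\le e^{f(uv)}\le e^{C_f}e^{f(u)}e^{f(v)}$. Consider the probability $e^{f}/Z_f(\xi)$ on the words over $\xi$. If $\xi=(\pi w)\xi'$, the words beginning with $w$ have total mass at least
$$
e^{-C_f}\frac{e^{f(w)}Z_f(\xi')}{Z_f(\xi)}\ge e^{-2C_f}\frac{e^{f(w)}}{Z_f(\pi w)}.
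$$
These sets of words are disjoint for different $w\in\mathcal W$.
\end{proof}

Taking $f(w)=\log m([w])$, we see that $\varphi_1$ and $\varphi_2$ are almost additive.

\subsection{Approximate squares}

The chain rule gives
$$
\frac{\partial_xG_{iw}}{g'_{\pi(iw)}}=\frac{\partial_xG_i}{g'_{\pi(i)}}\circ F_w+\Big(\frac{\partial_yG_i}{g'_{\pi(i)}}\circ F_w\Big)\frac{\partial_xG_w}{g'_{\pi w}}.
$$
By (H1) and induction, $|\partial_xG_w|\le Cg'_{\pi w}$. So the diameter of $F_w(R)$ decays exponentially with $|w|$. The H\"older condition then yields the bounded distortion estimates $g'_\xi\approx e^{-\chi_1(\xi)}$ and $|\partial_yG_w|\approx e^{-\chi_2(w)}$. Hence $\chi_1$ and $\chi_2$ are almost additive. Appending a letter increases each of them by an amount between $C^{-1}$ and $C$. By (H1), there are $1<\rho_-\le\rho_+$ such that
\begin{equation}\label{eq:rho}
\rho_-\chi_1(w)\le\chi_2(w)\le\rho_+\chi_1(w)\qquad\text{for all }w.
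\end{equation}
We also have
$$
|G_w(x,y)-G_w(x',y')|\ge C^{-1}e^{-\chi_2(w)}|y-y'|-C|g_{\pi w}(x)-g_{\pi w}(x')|,
$$
and consequently
\begin{equation}\label{eq:colip}
|F_w(z)-F_w(z')|\ge C^{-1}e^{-\chi_2(w)}|z-z'|\qquad(z,z'\in R).
\end{equation}

For $\omega\in X$ and $t>0$, let $n_i(t)$ be the least $n$ with $\chi_i(\omega|n)\ge t$. Then $n_2(t)\le n_1(t)$. The {\bf approximate square} $Q_t(\omega)$ is the pair
$$
(w,\xi)=\big(\omega|n_2(t),\ \pi\omega|n_1(t)\big),
$$
which we identify with the set $[w]\cap\pi^{-1}[\xi]$. These sets form a partition $\mathcal Q_t$ of $X$. Put $I_\xi=g_\xi([0,1])$. For $Q=(w,\xi)$, the set
$$
\widehat Q=F_w(R)\cap(I_\xi\times[0,1])
$$
contains $\Pi(Q)$. For $z\in K$, let $Q_t^*(z)$ be an element of largest $m$-measure among the $Q\in\mathcal Q_t$ such that $\widehat Q$ meets $B(z,e^{-t})$.

\begin{lemma}[Balls and squares]\label{lem:squares}
\ \\
\indent{\rm (a)} The sets $\widehat Q$, $Q\in\mathcal Q_t$, have diameter at most $Ce^{-t}$. A ball of radius $e^{-t}$ meets at most $C$ of them.\\
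\indent{\rm (b)} For $Q=(w,\xi)$, we have $-\log m(Q)=\varphi_1(\xi)+\varphi_2(w)+O(1)$.\\
\indent{\rm (c)} A point $z\in K$ is in $E(\alpha)$ if and only if $-\log m(Q^*_t(z))=\alpha t+o(t)$.
\end{lemma}

\begin{proof}
The set $\widehat Q$ lies over an interval of length $\approx e^{-t}$, between two graphs of bounded slope at vertical distance $\approx e^{-t}$. By (H2), these sets have disjoint interiors. Comparing areas gives (a). If $\xi=(\pi w)\xi'$, then $m(Q)\approx m([w])\,m(\pi^{-1}[\xi'])$, which gives (b). Finally, (a) implies
$$
C^{-1}\mu(B(z,e^{-t}))\le m(Q_t^*(z))\le\mu(B(z,Ce^{-t})),
$$
and (c) follows.
\end{proof}

In two situations, $Q^*_t(\Pi\omega)$ can be replaced by $Q_t(\omega)$.

\begin{lemma}[Symbolic local dimension]\label{lem:symbolic}
There is a word $v$ with the following property. Let $\omega\in X$. Suppose that (H3) holds, or that $v$ occurs in $\omega$ at positions $s_j\uparrow\infty$ with $s_{j+1}/s_j\to1$. Then $\Pi\omega\in E(\alpha)$ if and only if $-\log m(Q_t(\omega))=\alpha t+o(t)$.
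\end{lemma}

\begin{proof}
Put $z=\Pi\omega$ and suppose first that (H3) holds. Let $Q=(w,\xi)$ and $Q'=(w',\xi')$ be distinct elements of $\mathcal Q_t$. If $\xi\ne\xi'$, the longest common prefix $\zeta$ of these words has $\chi_1(\zeta)<t$, so $\dist(I_\xi,I_{\xi'})\ge C^{-1}e^{-t}$. If $w\neq w'$, we apply (\ref{eq:colip}) to their longest common prefix. In both cases $\dist(\widehat Q,\widehat Q')\ge C^{-1}e^{-t}$. So $m(Q_t(\omega))$ lies between the measures of two balls centred at $z$ with radii $\approx e^{-t}$.

For the second case, we choose $v$ such that $F_v(R)$ is interior to $R$. Let $i\ne i'$ be in the same column. The four sets $F_u(R)$, $u\in\{i,i'\}^2$, are stacked over one interval. The second one from below, say $F_{v_2}(R)$, is contained in $[0,1]\times(0,1)$. Since there are at least two columns, there is also a word $v_1$ of length two with $I_{\pi v_1}\subset(0,1)$. Take $v=v_1v_2$.

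Suppose that $uv$ is a prefix of $\omega$. By (\ref{eq:colip}), the interior of $F_u(R)$ contains $B(z,e^{-t})$ as soon as $\chi_2(u)\le t-C$. By (H2), every $Q=(w,\xi)\in\mathcal Q_t$ with $\widehat Q\cap B(z,e^{-t})\neq\emptyset$ then has $u$ as a prefix of $w$. By hypothesis we can choose such a $u$ with $\chi_2(u)=t-o(t)$. Then $|w|-|u|=o(t)$, and so $\varphi_2(w)=\varphi_2(u)+o(t)$. The same argument, with the intervals $I_{\pi u}$ and a prefix $u$ such that $\chi_1(u)=t-o(t)$, applies to $\varphi_1(\xi)$. Therefore $\log m(Q^*_t(z))=\log m(Q_t(\omega))+o(t)$.
\end{proof}

\subsection{Non-stationary measures}

Both of our lower bounds come from the next proposition. Let $\theta:[0,\infty)\to\M$ be a step function, with finitely many steps on each bounded interval. For $i=1,2$, define $N_i(t)$ and $\theta^i_t$ by
$$
\int_0^{N_i(t)}\chi_i(\theta_u)\,du=t,\qquad\theta^i_t=\theta_{N_i(t)}.
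$$
Put
$$
\mathcal A(t)=\int_0^t\big(A_1(\theta^1_\tau)+A_2(\theta^2_\tau)\big)d\tau,\qquad
\mathcal D(t)=\int_0^t\big(D_1(\theta^1_\tau)+D_2(\theta^2_\tau)\big)d\tau.
$$

\begin{proposition}[Lower bounds]\label{prop:lower}
If $\mathcal A(t)/t\to\alpha$, then $E(\alpha)\neq\emptyset$ and
$$
\dim E(\alpha)\ge\liminf_{t\to\infty}\frac{\mathcal D(t)}t,\qquad\Dim E(\alpha)\ge\limsup_{t\to\infty}\frac{\mathcal D(t)}t.
$$
\end{proposition}

\begin{proof}
Let $v$ be given by Lemma \ref{lem:symbolic}. Put $s_j=\sum_{i\le j}(i+|v|)$, and let $\eta_j\in\M$ be the mean of $\theta$ over $[s_{j-1},s_j]$. Choose independent words $u_j\in S^j$, where $u_j=u$ with probability $\eta_j([u])$. Let $\mathbb P$ be the law of $\omega=u_1vu_2v\cdots$.

Let $f$ be one of $\chi_1,\chi_2,\varphi_1,\varphi_2$, and consider the random variables
$$
f(u_j),\qquad-\log\eta_j([u_j]),\qquad-\log\pi_*\eta_j([\pi u_j]).
$$
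The first one has mean $jf(\eta_j)+O(1)$. The other two have means at least $jh(\eta_j)$ and $jh_1(\eta_j)$. All three have second moment $O(j^2)$, because there are only exponentially many words of length $j$. Since $s_j\approx j^2$, Kolmogorov's strong law shows that their partial sums up to $j$ differ from their expectations by $o(s_j)$, almost surely. Hence, almost surely,
$$
f(\omega|n)=\int_0^nf(\theta_u)\,du+o(n).
$$
In particular $n_i(t)=N_i(t)+o(t)$. By Lemma \ref{lem:squares} (b) and a change of variables,
$$
-\log m(Q_t(\omega))=\sum_{i=1}^2\int_0^{N_i(t)}\varphi_i(\theta_u)\,du+o(t)=\mathcal A(t)+o(t).
$$
So $\Pi\omega\in E(\alpha)$ almost surely, by Lemma \ref{lem:symbolic}.

The square $Q_t(\omega)$ determines the words $u_j$ located before $n_2(t)$, and the projections of those located between $n_2(t)$ and $n_1(t)$. As $h$ and $h_1$ are affine, we get almost surely
$$
-\log\mathbb P(Q_t(\omega))\ge\int_0^{n_2(t)}h(\theta_u)\,du+\int_{n_2(t)}^{n_1(t)}h_1(\theta_u)\,du-o(t)=\mathcal D(t)-o(t).
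$$
Given $\epsilon>0$, there are $t_0$ and a set $Y$ with $\mathbb P(Y)>0$ such that $\mathbb P(Q_t(\omega))\le e^{-\mathcal D(t)+\epsilon t}$ for all $\omega\in Y$ and all integers $t\ge t_0$. The measure $\Pi_*(\mathbb P|_Y)$ is carried by $E(\alpha)$. By Lemma \ref{lem:squares} (a), it gives mass at most $Ce^{-\mathcal D(t)+\epsilon t}$ to every ball of radius $e^{-t}$. We conclude by the mass distribution principle: if a non-zero finite measure is carried by a Borel set and has lower (resp. upper) local dimension at least $s$ everywhere, then the set has Hausdorff (resp. packing) dimension at least $s$ (\cite{Falconer}, Chapter 2).
\end{proof}

\section{Hausdorff spectrum: Proof of Theorem \ref{thm:H}}

The set $A(\M)$ is a compact interval because $A$ is continuous, and the maximum in the theorem is attained because $D$ is upper semicontinuous. If $A(\nu)=\alpha$, Proposition \ref{prop:lower} with $\theta\equiv\nu$ shows that $E(\alpha)\ne\emptyset$ and $\dim E(\alpha)\ge D(\nu)$.

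For the converse, we fix $\alpha\in\mathbb R$ and a real number $s$ such that
\begin{equation}\label{eq:s}
D(\nu)<s\qquad\text{whenever }\nu\in\M\text{ and }A(\nu)=\alpha.
\end{equation}
If $\alpha\notin A(\M)$, every $s$ is allowed. Let $I=[\rho_-,\rho_+]$.

\subsection{A family of test weights}

The constraint $A(\nu)=\alpha$ is not linear, but it becomes linear once the ratio $\rho=\chi_2(\nu)/\chi_1(\nu)$ is prescribed.

\begin{lemma}[Multipliers]\label{lem:mult}
There are continuous real functions $q=q(\rho)$ and $\lambda=\lambda(\rho)$ on $I$ such that the almost additive functions
$$
\psi_\rho=-q\varphi_1+\lambda\chi_1,\qquad f_\rho=-q\varphi_2+(q\alpha-s-\lambda)\chi_2
$$
satisfy, for every $\rho\in I$,
\begin{equation}\label{eq:neg}
\max_{\nu\in\M}\big[\rho\,(h_1+\psi_\rho)(\nu)+(h_2+f_\rho)(\nu)\big]<0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\rho$. The expression in brackets is $L_0-qL_1-\lambda L_2$, where
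$$
L_0=\rho h_1+h_2-s\chi_2,\qquad L_1=\rho\varphi_1+\varphi_2-\alpha\chi_2,\qquad L_2=\chi_2-\rho\chi_1.
$$
The functionals $L_1,L_2$ are affine and continuous, and $L_0=(\rho-1)h_1+h-s\chi_2$ is affine and upper semicontinuous. So the set
$$
\{(y,L_1(\nu),L_2(\nu)):\ \nu\in\M,\ y\le L_0(\nu)\}\subset\mathbb R^3
$$
is closed and convex. It does not contain the origin. Indeed, $L_1(\nu)=L_2(\nu)=0$ implies $A(\nu)=\alpha$ and $L_0(\nu)=\chi_2(\nu)(D(\nu)-s)<0$. Hence some linear form $c_0y_0+c_1y_1+c_2y_2$ is at most $-1$ on this set, and necessarily $c_0\ge0$. Since $L_0$ is bounded, we can increase $c_0$ slightly and still have $c_0L_0+c_1L_1+c_2L_2\le-1/2$ on $\M$. Dividing by $c_0>0$, we obtain a pair $(q,\lambda)$ satisfying (\ref{eq:neg}) for this $\rho$.

The left side of (\ref{eq:neg}) is continuous in $(\rho,q,\lambda)$ and convex in $(q,\lambda)$. So the same pair works in a neighbourhood of $\rho$, and a partition of unity on $I$ gives a continuous choice.
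\end{proof}

Put $U_\rho=\rho^{-1}\log Z_{f_\rho}$. By Lemma \ref{lem:Z}, this is an almost additive function of words on $\bar S$. To an approximate square $Q=(w,\xi)$ we give the weight
$$
W_\rho(Q)=e^{\psi_\rho(\xi)+U_\rho(\xi)}\cdot\frac{e^{f_\rho(w)}}{Z_{f_\rho}(\pi w)}.
$$
For $Q\in\mathcal Q_t$, both $\chi_1(\xi)$ and $\chi_2(w)$ are $t+O(1)$. So Lemma \ref{lem:squares} (b) gives
\begin{equation}\label{eq:logW}
\log W_\rho(Q)=-st+q\big(\log m(Q)+\alpha t\big)+U_\rho(\xi)-\rho U_\rho(\pi w)+O(1).
\end{equation}
An almost additive function is $O(|w|)$ on non-empty words, and $q,\lambda$ are continuous. Therefore the functions
\begin{equation}\label{eq:equi}
\rho\mapsto t^{-1}U_\rho(\xi),\qquad\rho\mapsto t^{-1}\log W_\rho(Q)\qquad(t\ge1,\ Q=(w,\xi)\in\mathcal Q_t)
\end{equation}
are uniformly bounded and equicontinuous on $I$.

\begin{lemma}[Total weight]\label{lem:total}
For every $\rho\in I$, we have $\sup_t\sum_{Q\in\mathcal Q_t}W_\rho(Q)<\infty$.
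\end{lemma}

\begin{proof}
We drop the index $\rho$. Put $\Sigma_n=\sum_{|\xi|=n}e^{\psi(\xi)+U(\xi)}$. For fixed $\xi$, the words $w$ with $(w,\xi)\in\mathcal Q_t$ are pairwise incomparable. By Lemma \ref{lem:Z}, the total weight of $\mathcal Q_t$ is at most $C\sum_n\Sigma_n$.

Consider the probability vector on $S^n$ given by
$$
P(w)=\frac{e^{\psi(\pi w)+U(\pi w)}}{\Sigma_n}\cdot\frac{e^{f(w)}}{Z_f(\pi w)}.
$$
Denoting by $\mathbb E$ the expectation under $P$, we have
$$
H(\pi_*P)+\mathbb E\psi=\log\Sigma_n-\mathbb EU,\qquad H(P)-H(\pi_*P)+\mathbb Ef=\rho\,\mathbb EU.
$$
Multiply the first identity by $\rho$ and add the second one. By Lemma \ref{lem:mean} (b),
$$
\rho\log\Sigma_n=n\big[\rho\,(h_1+\psi)(\nu_P)+(h_2+f)(\nu_P)\big]+O(1).
$$
So $\Sigma_n$ decays exponentially, by (\ref{eq:neg}).
\end{proof}

\subsection{Neighbouring columns}

When the pieces of the carpet touch, the squares $Q^*_t(z)$ need not be nested. The next lemma compensates for this. A word $\xi$ on $\bar S$ is called a {\em $t$-word} if $\chi_1(\xi)\ge t$ and no proper prefix of $\xi$ has this property.

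\begin{lemma}[Maximum principle]\label{lem:prefix}
Let $x\in[0,1]$. For each integer $t\ge1$, let $\xi_t$ be a $t$-word with $\dist(x,I_{\xi_t})\le e^{-t}$. If an almost additive function $V$ is bounded above on $\{\xi_t:t\ge1\}$, then it is bounded above on the set of all prefixes of these words.
\end{lemma}

\begin{proof}
We first show that there is an integer $N$ with the following property.

\smallskip
$(*)$ {\em Let $\xi\ne\xi'$ be $t$-words with $\dist(I_\xi,I_{\xi'})\le2e^{-t}$, and let $l$ be the length of their longest common prefix. Then the letters of $\xi$ at the positions $j$ with $l+2\le j\le|\xi|-N$ are all equal.}
\smallskip

Suppose that $I_{\xi|(l+1)}$ lies to the left of $I_{\xi'|(l+1)}$, the other case being symmetric. Let $c$ be the letter of $\xi$ at a position $j\ge l+2$. If $g_c(1)<1$, the interval $g_{\xi|(j-1)}([g_c(1),1])$ lies between $I_\xi$ and $I_{\xi'}$. Its length is $\approx e^{-\chi_1(\xi|(j-1))}$. So $\chi_1(\xi|(j-1))\ge t-C$, and $|\xi|-j$ is bounded. At most one letter satisfies $g_c(1)=1$, and $(*)$ follows.

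Next, let $\zeta=\xi_t|n$, where the letters of $\xi_t$ at the positions $n$ and $n+1$ are different. Put $t'=\lceil\chi_1(\zeta)\rceil+C_1$, where the integer $C_1$ exceeds the largest increase of $\chi_1$ produced by appending $N+1$ letters. If $t'\ge t$, then $|\xi_t|-n$ is bounded and $V(\zeta)=V(\xi_t)+O(1)$. If $t'<t$, let $\xi$ be the $t'$-word which is a prefix of $\xi_t$. Then $|\xi|\ge n+1+N$ and $\dist(I_\xi,I_{\xi_{t'}})\le2e^{-t'}$. By $(*)$, the words $\xi$ and $\xi_{t'}$ have the same first $n-1$ letters. As $\chi_1(\xi_{t'})=\chi_1(\zeta)+O(1)$, the length of $\xi_{t'}$ is $n+O(1)$. So $V(\zeta)=V(\xi_{t'})+O(1)$.

Thus $V$ is bounded above on the prefixes which end at a change of letter. It is also bounded above on the empty word and on the words $\xi_t$. Every other prefix has the form $\zeta c^k$ with $0<k<k'$, where $c$ is a letter and both $\zeta$ and $\zeta c^{k'}$ are of one of these three kinds. By Lemma \ref{lem:mean} (a),
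$$
V(\zeta c^k)=V(\zeta)+kV(\nu_c)+O(1)
$$
uniformly in $k$. Hence $V(\zeta c^k)\le\max\{V(\zeta),V(\zeta c^{k'})\}+O(1)$.
\end{proof}

\subsection{Choice of the ratio and of the scales}

\begin{lemma}[Heavy squares]\label{lem:choice}
For every $z\in E(\alpha)$, there is $\rho\in I$ such that
$$
\limsup_{t\to\infty,\ t\in\mathbb N}\ \frac1t\log W_\rho(Q^*_t(z))\ge-s.
$$
\end{lemma}

\begin{proof}
In this proof $t$ is an integer. Write $Q^*_t(z)=(w_t,\xi_t)$ and put
$$
r_t=\frac{\chi_2(w_t)}{\chi_1(w_t)}\in I,\qquad\ell(\rho)=\limsup_{t\to\infty}\frac{U_\rho(\xi_t)}t.
$$
For each $\epsilon>0$, Lemma \ref{lem:prefix} applies to the abscissa of $z$ and to $V=U_\rho-(\ell(\rho)+\epsilon)\chi_1$. Since $\pi w_t$ is a prefix of $\xi_t$ and $\chi_1(w_t)=t/r_t+O(1)$, we obtain
\begin{equation}\label{eq:prefix}
U_\rho(\pi w_t)\le\ell(\rho)\,\frac t{r_t}+o(t).
\end{equation}

Let $\Gamma$ be the set of $(\rho,r)\in I^2$ such that $r_t\to r$ and $U_\rho(\xi_t)/t\to\ell(\rho)$ along one and the same sequence $t\to\infty$. Every $\rho\in I$ is the first coordinate of a point of $\Gamma$. By the equicontinuity of the functions (\ref{eq:equi}), $\ell$ is continuous and $\Gamma$ is closed. Hence the sets
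$$
I^\pm=\{\rho\in I:\ (\rho,r)\in\Gamma\text{ for some $r$ with }\pm(r-\rho)\ge0\}
$$
are closed and cover $I$. They are non-empty, because $\rho_-\in I^+$ and $\rho_+\in I^-$. As $I$ is connected, there is $\rho\in I^+\cap I^-$.

Choose $(\rho,r)\in\Gamma$ with $r\ge\rho$ if $\ell(\rho)\ge0$, and with $r\le\rho$ if $\ell(\rho)<0$. Along the corresponding sequence, (\ref{eq:prefix}) gives
$$
\liminf\frac{U_\rho(\xi_t)-\rho U_\rho(\pi w_t)}t\ge\ell(\rho)\Big(1-\frac\rho r\Big)\ge0.
$$
We conclude by (\ref{eq:logW}) and Lemma \ref{lem:squares} (c).
\end{proof}

\subsection{End of the proof}

Fix $\epsilon>0$. Let $\mathcal G_t$ be the set of $Q\in\mathcal Q_t$ such that $W_\rho(Q)\ge e^{-(s+\epsilon)t}$ for some $\rho\in I$. By equicontinuity, there is a finite set $I_0\subset I$, independent of $t\geq 1$, such that each $Q\in\mathcal G_t$ satisfies $W_\rho(Q)\ge e^{-(s+2\epsilon)t}$ for some $\rho\in I_0$. By Lemma \ref{lem:total},
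$$
\#\mathcal G_t\le C_\epsilon\,e^{(s+2\epsilon)t}.
$$
By Lemma \ref{lem:choice}, each point of $E(\alpha)$ lies within $e^{-t}$ of a set $\widehat Q$ with $Q\in\mathcal G_t$, for infinitely many integers $t$.

If $\alpha\notin A(\M)$, take $s=-1$ and $\epsilon=1/4$. Then $\mathcal G_t$ is empty for large $t$, so $E(\alpha)=\emptyset$. If $\alpha\in A(\M)$, then $s>0$, and the convergence of $\sum_te^{-(s+3\epsilon)t}\,\#\mathcal G_t$ gives $\dim E(\alpha)\le s+3\epsilon$. Since $\epsilon$ is arbitrary and $s$ is any number satisfying (\ref{eq:s}), Theorem \ref{thm:H} is proved.

\section{A discontinuous spectrum: Proof of Theorem \ref{thm:ex}}

In this section logarithms are in base $2$. For $\nu\in\M$, let $p$ be the probability that $\omega_1$ is in the second column. Then
$$
\chi_1(\nu)=2,\qquad\chi_2(\nu)=9-6p,\qquad\varphi_1(\nu)=\log9-3p,\qquad\varphi_2(\nu)=3p.
$$
Therefore
$$
A(\nu)=\log3-\frac{3p}2+\frac p{3-2p}=\alpha_0+\frac{3(1-p)(1-2p)}{2(3-2p)}.
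$$
We have $h_1(\nu)\le H(p,1-p)$ and $h_2(\nu)\le3p$. Both are equalities for the Bernoulli measure which is uniform inside each column. So the largest value of $D$ for a given $p$ is
$$
d(p)=\frac12H(p,1-p)+\frac p{3-2p}.
$$
The difference $A(\nu)-\alpha_0$ is positive for $p<1/2$, negative for $1/2<p<1$, and zero for $p\in\{1/2,1\}$. Hence $\alpha_0$ is interior to $A(\M)$, and Theorem \ref{thm:H} gives $\dim E(\alpha_0)=\max\{d(1/2),d(1)\}=1$. When $\alpha\downarrow\alpha_0$, all solutions $p$ of $A=\alpha$ tend to $1/2$. So $\dim E(\alpha)$ tends to $d(1/2)=3/4$.

\section{Packing spectrum: Proof of Theorem \ref{thm:P}}

Denote by $\mathcal P^*$ the right side of the formula in Theorem \ref{thm:P}. By (\ref{eq:rho}), we have $\Delta_k\le\rho_-^{-k}$. Since $D_1$ and $D_2$ are bounded,
\begin{equation}\label{eq:tail}
|\mathcal P(\bnu)-\mathcal P(\bnu')|\le C\rho_-^{-r}\qquad\text{if }\nu_k=\nu_k'\text{ for }0\le k\le r.
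\end{equation}
In what follows, a chain describes the successive blocks of a point $\omega$, read backwards from a large scale.

\subsection{Lower bound}

Choose periodic $\epsilon_j$-chains $\bnu^j$ with $\epsilon_j\to0$ and $\mathcal P(\bnu^j)\to\mathcal P^*$. Passing to a subsequence, we assume that $A_2(\nu_0^j)$ converges. Let $p_j>j$ be a period of $\bnu^j$. Write the lists
$$
\nu^j_{p_j-1},\ \nu^j_{p_j-2},\ \dots,\ \nu^j_0\qquad(j=1,2,\dots)
$$
one after the other, and call the resulting sequence $(\eta_l)_{l\ge0}$. Then
\begin{equation}\label{eq:forward}
A_1(\eta_{l+1})+A_2(\eta_l)\to\alpha.
\end{equation}
At the junction of two lists, this holds because $\nu^{j+1}_{p_{j+1}}=\nu_0^{j+1}$ and $A_2(\nu_0^{j+1})-A_2(\nu_0^j)\to0$.

Put $d_0=1$ and $d_{l+1}=d_l/\sigma(\eta_l)$. Let $\theta$ take the values $\eta_l$ on consecutive intervals of lengths $d_l/\chi_1(\eta_l)$. Then $\theta^1$ takes these values on consecutive intervals of lengths $d_l$, and $\theta^2$ takes them on consecutive intervals of lengths $d_{l+1}$. So $\theta^1_{\tau+1}=\eta_{l+1}$ on the interval where $\theta^2_\tau=\eta_l$. By (\ref{eq:forward}), $\mathcal A(t)/t\to\alpha$. Moreover, for $t=d_0+\cdots+d_l$,
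$$
\mathcal D(t)=\sum_{i=1}^ld_i\big(D_1(\eta_i)+D_2(\eta_{i-1})\big)+O(1).
$$
Take for $l$ the last index of the $j$-th list. For $0\le k\le j$, we have $\eta_{l-k}=\nu_k^j$ and $d_{l-k}=\sigma(\nu^j_1)\cdots\sigma(\nu_k^j)\,d_l$. The $d_i$ with $i<l-j$ have sum $O(\rho_-^{-j}d_l)$. So $\mathcal D(t)/t=\mathcal P(\bnu^j)+o(1)$ as $j\to\infty$. Proposition \ref{prop:lower} gives $\Dim E(\alpha)\ge\mathcal P^*$. We have not used (H3).

\subsection{Chains attached to a point}

From now on (H3) is assumed. Fix $\omega$ with $\Pi\omega\in E(\alpha)$. Put $\beta(n)=n_2(\chi_1(\omega|n))$, so that
$$
Q^n:=\big(\omega|\beta(n),\ \pi\omega|n\big)
$$
is the approximate square of $\omega$ at the scale $\chi_1(\omega|n)$. The map $\beta$ is non-decreasing and has bounded increments. By (\ref{eq:rho}), we have $\beta(n)\approx n$ and $n-\beta(n)\approx n$ for large $n$. By Lemmas \ref{lem:squares} and \ref{lem:symbolic},
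$$
\chi_2(\omega|\beta(n))=\chi_1(\omega|n)+O(1),\qquad\varphi_1(\omega|n)+\varphi_2(\omega|\beta(n))=\alpha\chi_1(\omega|n)+o(n).
$$
Consider the word $u(n)=\omega_{\beta(n)+1}\cdots\omega_n$ and the finite invariant measure $M(n)=|u(n)|\,\nu_{u(n)}$. We extend $\chi_i$ and $\varphi_i$ linearly to finite invariant measures. Subtract the above relations at $\beta(n)$ from those at $n$, and use Lemma \ref{lem:mean} (b). For $n'=\beta(n)$, we get
\begin{equation}\label{eq:linear}
\begin{split}
\chi_2(M(n'))&=\chi_1(M(n))+o(n),\\
\varphi_1(M(n))+\varphi_2(M(n'))&=\alpha\chi_1(M(n))+o(n).
\end{split}
\end{equation}
Since $\beta$ has bounded increments, (\ref{eq:linear}) remains true for $n'=\beta(n)+O(1)$.

We call $\bnu$ a {\bf limit chain} of $\omega$ along $n_j\to\infty$ if $\nu_{u(\beta^k(n_j))}\to\nu_k$ for each $k\ge0$, where $\beta^k$ is the $k$-th iterate. By compactness, every sequence $n_j\to\infty$ has a subsequence along which a limit chain exists. By (\ref{eq:linear}), a limit chain is a $0$-chain, and
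\begin{equation}\label{eq:Delta}
\frac{\chi_1(M(\beta^k(n_j)))}{\chi_1(M(n_j))}\to\Delta_k,\qquad\frac{\chi_1(\omega|n_j)}{\chi_1(M(n_j))}\to\sum_{k\ge0}\Delta_k.
\end{equation}
For the second limit, we use that $\limsup_n\beta^r(n)/n$ decays exponentially with $r$.

\begin{lemma}[Closing lemma]\label{lem:closing}
Every limit chain satisfies $\mathcal P(\bnu)\le\mathcal P^*$.
\end{lemma}

\begin{proof}
Fix $r\ge1$ and $\epsilon>0$. By (\ref{eq:tail}), it suffices to find a periodic $\epsilon$-chain beginning with $\nu_0,\dots,\nu_r$. The $\beta$-orbit of $n_j$ need not pass near an earlier $n_i$. We therefore interpolate between two orbits, which is possible because the relations (\ref{eq:linear}) are linear.

Take $i$ large, and then $j$ much larger. Put $a_k=\beta^{r+k}(n_j)$, and define $p$ by $a_{p+1}<n_i\le a_p$. For fixed $i$, $p$ tends to infinity with $j$. Put $b_p=n_i$. For $k=p-1,\dots,0$, let $b_k$ be the least integer with $\beta(b_k)\ge b_{k+1}$. Then $b_{k+1}=\beta(b_k)+O(1)$. As $\beta$ is non-decreasing, a downward induction gives $a_{k+1}<b_k\le a_k$. So $M(a_k)$ and $M(b_k)$ both have mass $\approx a_k$. Define
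$$
M_k=\Big(1-\frac kp\Big)M(a_k)+\frac kp\,M(b_k)\qquad(0\le k\le p).
$$
Apply (\ref{eq:linear}) to the pairs $(a_k,a_{k+1})$ and $(b_k,b_{k+1})$. For $0\le k<p$, we find that
$$
\chi_2(M_{k+1})-\chi_1(M_k)\quad\text{and}\quad\varphi_1(M_k)+\varphi_2(M_{k+1})-\alpha\chi_1(M_k)
$$
are at most $(\epsilon_i+C/p)\,a_k$ in absolute value, where $\epsilon_i\to0$ as $i\to\infty$. Let $\widetilde M_k\in\M$ be the normalization of $M_k$. For $i$ and $p$ large enough, it follows that
$$
|A_1(\widetilde M_k)+A_2(\widetilde M_{k+1})-\alpha|\le\epsilon/2\qquad(0\le k<p).
$$
Finally, $\widetilde M_0\to\nu_r$ as $j\to\infty$ and $\widetilde M_p\to\nu_0$ as $i\to\infty$. Since $A_1$ and $A_2$ are continuous, the periodic repetition of
$$
\nu_0,\ \dots,\ \nu_r,\ \widetilde M_1,\ \dots,\ \widetilde M_{p-1}
$$
is an $\epsilon$-chain.
\end{proof}

\subsection{Upper bound}

We count approximate squares with a standard universal code. Let $(\gamma_i)_{i\ge1}$ enumerate the stationary Markov measures on $X$, of all finite orders, with positive rational transition probabilities. For a non-empty word $u$, put
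$$
\kappa(u)=-\log\Big(\frac1{4|u|^2}\sum_{i\ge1}2^{-i}\gamma_i([u])\Big).
$$
Then $\kappa(u)=O(|u|)$ and $\sum_ue^{-\kappa(u)}\le1/2$. Moreover,
\begin{equation}\label{eq:code}
\limsup_{j\to\infty}\frac{\kappa(u_j)}{|u_j|}\le h(\nu)\qquad\text{if }|u_j|\to\infty\text{ and }\nu_{u_j}\to\nu.
\end{equation}
Indeed, $f_i(u)=-\log\gamma_i([u])$ is almost additive, so the upper limit is at most $f_i(\nu)$ for every $i$, by Lemma \ref{lem:mean}. Approximating the conditional probabilities of order $N$ of $\nu$ by positive rationals, we see that $\inf_if_i(\nu)$ is at most the conditional entropy of $\omega_{N+1}$ given $\omega|N$. This tends to $h(\nu)$ as $N\to\infty$.

Define $\bar\kappa$ in the same way on the alphabet $\bar S$. For $Q=(w,(\pi w)\xi')$ with $w$ and $\xi'$ non-empty, put
$$
\kappa(Q)=\bar\kappa(\xi')+\min\{\kappa(u_1)+\cdots+\kappa(u_r):\ r\ge1,\ w=u_1\cdots u_r\}.
$$
The sum of $e^{-\kappa(Q)}$ over all such pairs is at most $1$. So at most $e^y$ pairs satisfy $\kappa(Q)\le y$.

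We claim that, for every $\omega$ with $\Pi\omega\in E(\alpha)$,
\begin{equation}\label{eq:cost}
\limsup_{n\to\infty}\frac{\kappa(Q^n)}{\chi_1(\omega|n)}\le\mathcal P^*.
\end{equation}
Choose $n_j$ realizing the upper limit, along which a limit chain $\bnu$ exists. For $n=n_j$, we have $\xi'=\pi u(n)$, and we use the factorization
$$
\omega|\beta(n)=\big(\omega|\beta^{r+1}(n)\big)\,u(\beta^r(n))\cdots u(\beta(n)).
$$
Apply (\ref{eq:code}) and (\ref{eq:Delta}), letting first $j\to\infty$ and then $r\to\infty$. The upper limit in (\ref{eq:cost}) is at most
$$
\Big(D_1(\nu_0)+\sum_{k\ge1}\Delta_k\frac{h(\nu_k)}{\chi_1(\nu_k)}\Big)\Big/\sum_{k\ge0}\Delta_k.
$$
This is $\mathcal P(\bnu)$, because $\Delta_kh(\nu_k)/\chi_1(\nu_k)=\Delta_kD_1(\nu_k)+\Delta_{k-1}D_2(\nu_k)$. So (\ref{eq:cost}) follows from Lemma \ref{lem:closing}.

Let $s>\mathcal P^*$. Let $E_N$ be the set of points $\Pi\omega\in E(\alpha)$ such that $\kappa(Q^n)\le s\chi_1(\omega|n)$ for all $n\ge N$. By (\ref{eq:cost}), $E(\alpha)=\bigcup_NE_N$. Taking $n=n_1(t)$, we see that for large $t$ the set $E_N$ is covered by at most $e^{s(t+C)}$ sets of diameter at most $Ce^{-t}$. So its upper box dimension is at most $s$. Therefore $\Dim E(\alpha)\le s$, and Theorem \ref{thm:P} is proved.

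\section{Constant rates: Proof of Theorem \ref{thm:BM}}

Here $\chi_1(\nu)=\log a$ and $\chi_2(\nu)=\log b$. So $A_1$ and $A_2$ are affine, and
\begin{equation}\label{eq:PBM}
\mathcal P(\bnu)=\frac{1-\sigma}{\log a}\Big(h_1(\nu_0)+\sum_{k\ge1}\sigma^kh(\nu_k)\Big).
\end{equation}
Let $\mathcal C\subset\M^{\mathbb Z}$ be the set of two-sided sequences with $A_1(\nu_k)+A_2(\nu_{k+1})=\alpha$ for all $k\in\mathbb Z$. It is compact, convex and shift invariant. Since $\alpha\in A(\M)$, it contains a constant sequence $(\nu^*)$.

\begin{lemma}[Two-sided chains]\label{lem:twosided}
We have $\Dim E(\alpha)=\max_{\mathcal C}\mathcal P$.
\end{lemma}

\begin{proof}
The function (\ref{eq:PBM}) is upper semicontinuous on $\M^{\mathbb Z}$. Periodic $\epsilon$-chains extend to $\mathbb Z$, and their limit points as $\epsilon\to0$ belong to $\mathcal C$. So $\mathcal P^*\le\max_{\mathcal C}\mathcal P$. Conversely, let $\bnu\in\mathcal C$. The sequence of period $2N$ which is equal to
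$$
\Big(1-\frac{|k|}N\Big)\nu_k+\frac{|k|}N\,\nu^*\qquad\text{for }|k|\le N
$$
is an $O(1/N)$-chain. Since $h$ and $h_1$ are affine, its value tends to $\mathcal P(\bnu)$ as $N\to\infty$. We conclude by Theorem \ref{thm:P}.
\end{proof}

Put $\Lambda=\{A_1(\nu_0):\bnu\in\mathcal C\}$, which is a compact interval. A sequence $\bnu$ belongs to $\mathcal C$ exactly when $J(\nu_k)=(u_{k-1},u_k)$ for some real sequence $(u_k)_{k\in\mathbb Z}$. All $u_k$ are then in $\Lambda$. So both projections of $J(\M)\cap\Lambda^2$ are equal to $\Lambda$. If a set $\Lambda'$ has the same property, each $u_0\in\Lambda'$ can be continued in both directions to such a sequence. Hence $\Lambda'\subset\Lambda$.

For $u\in\Lambda$, define
$$
\Phi(u)=\max\Big\{\sum_{k\ge1}\sigma^{k-1}h(\nu_k):\ \bnu\in\mathcal C,\ A_1(\nu_0)=u\Big\}.
$$
A measure $\nu$ is a term of an element of $\mathcal C$ if and only if $J(\nu)\in\Lambda^2$. The terms which can follow it depend only on $A_1(\nu)$. Maximizing first over $(\nu_k)_{k\ge2}$, we see that $\Phi$ satisfies (\ref{eq:Bellman}). The right side of (\ref{eq:Bellman}) is a contraction of ratio $\sigma$ for the supremum norm, so the bounded solution is unique. Maximizing (\ref{eq:PBM}) first over $(\nu_k)_{k\ge1}$, we get the formula for $\Dim E(\alpha)$ from Lemma \ref{lem:twosided}.

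Finally, let $m$ be Bernoulli. Replacing $\nu$ by the Bernoulli measure with the same one-letter marginal preserves $J(\nu)$, and it decreases neither $h$ nor $h_1$. This proves Theorem \ref{thm:BM}.

\section{Final remarks}

R.1. Lemma \ref{lem:twosided} explains the two cases in which the packing spectrum was known. If $A_1$ is constant, the constraints on the different $\nu_k$ are independent. Then $h_1$ and $h$ are maximized separately, as in Reeve's formula \cite{Reeve2}. Suppose instead that there are two columns, that $m$ is Bernoulli and uniform inside each column, and that neither $A_1$ nor $A_2$ is constant. Along an element of $\mathcal C$, the frequency of the first column evolves by an invertible affine map. A bounded two-sided orbit of such a map is constant unless the slope is $-1$. This accounts for the exceptional measures in \cite{JR2}.

\medskip

R.2. Assumption (H3) was used only to obtain (\ref{eq:linear}) at all scales. Without it, the squares $Q_t^*(z)$ can pass from one side of a boundary to the other. Lemma \ref{lem:prefix} is enough when one sequence of scales may be chosen, but the packing dimension involves all scales.

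\medskip

{\bf Problem 1.} Is the lower bound of Theorem \ref{thm:P} still an equality under (H1) and (H2) alone?

\medskip

R.3. The proof of Lemma \ref{lem:choice} uses that there is only one ratio of exponents. In dimension three, Das and Simmons \cite{DS} constructed sponges whose Hausdorff dimension exceeds the supremum of the dimensions of their invariant measures. So a formula in terms of single invariant measures should not be expected for all sponges. This obstruction disappears when the rates are constant.

\medskip

{\bf Problem 2.} Does Olsen's formula \cite{Olsen} for the Hausdorff spectrum on Sierpi\'nski sponges of dimension $d\ge3$ hold without any separation condition?

\end{document}
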